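\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\Baire}{\mathcal N}
\newcommand{\Ram}{[\w]^{\w}}
\newcommand{\bS}[1]{\boldsymbol{\Sigma}^0_{1+#1}}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\PTR}{\Pi^1_1\text{-}\mathsf{TR}_0}
\newcommand{\WD}{\mathsf{WD}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\conc}{{}^\frown}
\newcommand{\rest}{\!\upharpoonright\!}
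\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nle}{\nleqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Wadge determinacy for Borel partitions]{The strength of Wadge determinacy for Borel partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wadge determinacy for Borel functions into any better-quasi-order in the subsystem $\PTR$ of second-order arithmetic. In particular, the van Engelen--Miller--Steel theorem does not need Borel determinacy. For partitions into three pieces, Wadge determinacy is not provable in $\PCA$, and we find its exact strength over that system. For partitions into infinitely many pieces, it is equivalent to full Borel determinacy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q$ be a countable quasi-order, and let $\Baire=\w^\w$. A function $f\colon\Baire\to Q$ is \emph{Wadge reducible} to $g\colon\Baire\to Q$ if some continuous $h$ satisfies $f(x)\le g(h(x))$ for all~$x$. In the associated game $G_L(f,g)$, players I and~II take turns playing natural numbers, producing reals $x$ and~$y$ respectively, and II wins if $f(x)\le g(y)$. Let $\WD(Q)$ be the statement that $G_L(f,g)$ is determined for all Borel $f,g\colon\Baire\to Q$. We identify $k\le\w$ with the antichain of size~$k$. So $\WD(2)$ is Borel Wadge determinacy for sets \cite{Wadge}, and $\WD(k)$ is its analogue for partitions into $k$ pieces.

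When $Q$ is a better-quasi-order (bqo), the Borel Wadge degrees are well understood. Van Engelen, Miller and Steel \cite{vEMS} showed that they again form a bqo. Kihara and Montalb\'an \cite{KM}, extending work of Selivanov \cite{Sel07}, described all of them. These two theorems rest on $\WD(Q)$, which is deduced from Martin's Borel determinacy theorem. The latter is not provable even in Zermelo set theory (Friedman \cite{Friedman}). Does the theory really need such strong axioms?

For sets it does not. Louveau and Saint-Raymond \cite{LSR87,LSR88} proved $\WD(2)$ in second-order arithmetic, and Day, Greenberg, Harrison-Trainor and Turetsky \cite{DGHT} proved it in $\ATR$ with $\Pi^1_1$ induction. Both proofs use the pairing of each class with its dual, and a classification of the resulting ambiguous classes. As is noted in \cite{DGHT}, the descriptions of classes make sense for other ranges, but that classification is only for two values. With three values a class has no single dual, and the degrees are not semi-linearly ordered. As far as we know, no proof of $\WD(3)$ without Borel determinacy has been given.

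In this paper we answer the question. Recall that $\PTR$ is the system of $\Pi^1_1$ transfinite recursion.

\begin{theorem}[$\PTR$]\label{thm:main}
If $Q$ is a bqo, then $\WD(Q)$ holds. Further, the Borel functions from $\Baire$ to~$Q$ are better-quasi-ordered by Wadge reducibility, and each of them is Wadge equivalent to a countable join of universal functions for described classes.
\end{theorem}

The second sentence is the van Engelen--Miller--Steel theorem, together with the part of the Kihara--Montalb\'an theorem which says that every degree has a description. The hypothesis on $Q$ is exactly what keeps these games weak. Let $Q\oplus2$ be the result of adding to $Q$ two points, each incomparable with every other point; it is a bqo if and only if $Q$ is.

\begin{theorem}[$\ATR$]\label{thm:sharp}
$\WD(\w)$ is equivalent to Borel determinacy. So is $\WD(Q\oplus2)$, for every $Q$ which is not a bqo.
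\end{theorem}

Finite partitions lie strictly between sets and infinite partitions. The \emph{shift graph} joins each infinite $X\subseteq\w$ to $X^-=X\setminus\{\min X\}$. It has no finite Borel colouring, by the Galvin--Prikry theorem (see \cite{KST}).

\begin{theorem}\label{thm:three}
The following are equivalent over $\PCA$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\WD(3)$.
\item Every game in which the payoff for~II is a finite union of rectangles $A\times B$, with $A$ Borel and $B$ analytic, is determined. In particular, $\WD(Q)$ holds for all finite~$Q$.
\item The shift graph has no Borel $3$-colouring.
\item For every set $Z$ and every $Z$-computable well-ordering $\alpha$, there is a countable coded $\w$-model of $\PCA$ which contains $Z$, and in which the hyperjump of $Z$ can be iterated along~$\alpha$.
\end{enumerate}
The implications \textup{(1)}$\Rightarrow$\textup{(3)}$\Rightarrow$\textup{(4)} are provable in $\ATR$. Hence $\PCA$ does not prove $\WD(3)$.
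\end{theorem}

Principle (4) is a transfinite version of the reflection principles of Suzuki and Yokoyama \cite{SY}. We do not know whether the base theory in Theorem~\ref{thm:three} can be lowered. For $Q=2$, the bound of \cite{DGHT} is better than ours.

Our proof of determinacy mentions neither duals nor ambiguous classes. It has two ingredients. The first is a \emph{factorisation theorem} (Theorem~\ref{thm:factor}), which turns constraints on the Borel complexity of a function into a well-founded description obeying those constraints. It is a result of Hausdorff--Kuratowski type (compare \cite{Sel22}), and its limit step follows Wadge's analysis of the classes $\boldsymbol\Delta^0_\lambda$, in the form given in \cite{DGHT}.

The second is an extension of the Louveau--Saint-Raymond separation theorem from two analytic sets to countably many (Theorem~\ref{thm:sep}). We prove it using Louveau's topologies \cite{Louveau} and Montalb\'an's true stages \cite{Mon14}, in the manner of Ash's metatheorem \cite{Ash}. Debs and Saint Raymond \cite{DSR} and Lecomte \cite{Lecomte} combined these topologies with a related representation theorem. The hyperarithmetic half of Theorem~\ref{thm:sep} is close to Kihara and Sasaki's extension of Louveau's theorem to functions \cite{KS}.

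The two ingredients fit together as follows. If a description of $f$ is not optimal, then separation provides a function witnessing this. Factorising that function together with $f$ gives a smaller description, at least locally. Since $Q$ is a bqo, this cannot go on forever.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Unless another system is named, we work in $\PCA$; our reference for second-order arithmetic is \cite{Simpson}. A Borel function into a countable set is given by a sequence of Borel codes for its fibres. Ordinals are well-orderings of subsets of~$\w$, and we follow \cite[\S2.2]{DGHT} on what it means to compute one. A \emph{contraction} is a map $h\colon\Baire\to\Baire$ such that $h(x)\rest(n+1)$ is determined by $x\rest n$. Contractions are the same as strategies for~I, and each also gives a strategy for~II.

In Sections \ref{sec:classes}--\ref{sec:det} we fix an oracle $r$ and an $r$-computable ordinal~$\delta$. The classes $\Sigma^1_1$, $\Pi^1_1$ and $\Delta^1_1$ are lightface relative to~$r$, and $\cO$ is the hyperjump of~$r$. We refer to $\Delta^1_1$ objects by their indices. Transfinite induction is available for all statements which are arithmetic in a hyperjump.

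We use the effective reduction property of the classes $\bS\xi$, their universal sets, the closure of $\Pi^1_1$ under quantification over numbers and over $\Delta^1_1$ reals, and the following standard principle.

\begin{quote}
\emph{Selection.} Suppose that $P\subseteq\w$ and the relation ``$e\in P$ and $y\in V_e$'' are $\Pi^1_1$. If $A$ is $\Sigma^1_1$ and $A\subseteq\bigcup_{e\in P}V_e$, then $A\subseteq\bigcup_{e\in I}V_e$ for some $\Delta^1_1$ set $I\subseteq P$.\footnote{Uniformise the relation by a $\Pi^1_1$ function $y\mapsto e$. The image of $A$ is a $\Sigma^1_1$ subset of~$P$; separate it from $\w\setminus P$.}
\end{quote}

\subsection{True stages}

Let $z$ be an oracle computing~$\delta$. We quote from \cite[\S2.3, Lemma~2.3 and Proposition~2.14]{DGHT} the existence of relations $\preceq_\alpha$ on $\w^{\le\w}$, for $\alpha\le\delta$, with the properties below. These are provable in $\ATR$ \cite[\S6.1]{DGHT}, and everything in them is uniform. We call a finite $\s\prec_\alpha x$ an \emph{$\alpha$-true stage} of~$x$. We write $[\s]_\alpha=\{x\in\Baire:\s\prec_\alpha x\}$ and $[W]_\alpha=\bigcup_{\s\in W}[\s]_\alpha$.

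\begin{enumerate}[label=(T\arabic*)]
\item Each $\preceq_\alpha$ is a tree ordering whose root is the empty string, and is $z$-computable on finite strings. The relation $\preceq_0$ is string extension, and $\preceq_\beta$ is contained in $\preceq_\alpha$ when $\alpha\le\beta$.
\item\label{T:path} The $\alpha$-true stages of $x\in\Baire$ form the unique infinite $\preceq_\alpha$-path consisting of initial segments of~$x$.
\item\label{T:limit} For limit $\lambda$, the relation $\preceq_\lambda$ is the intersection of the $\preceq_\alpha$ for $\alpha<\lambda$. There is a $z$-computable increasing sequence $(\lambda_k)$, cofinal in~$\lambda$, such that if $\s$ has height $k$ in $\preceq_\lambda$, then $\s\preceq_\lambda\tau\Leftrightarrow\s\preceq_{\lambda_k}\tau$ for all $\tau\in\w^{\le\w}$.
\item\label{T:club} If $\s\preceq_\alpha\rho\preceq_\alpha\tau$ and $\s\preceq_{\alpha+1}\tau$, then $\s\preceq_{\alpha+1}\rho$.
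\item\label{T:Sigma} The $\Sigma^0_{1+\alpha}(z)$ sets are the sets $[W]_\alpha$, where $W$ is $z$-computable and upward closed in $\preceq_\alpha$. We say that $W$ \emph{represents} $[W]_\alpha$.
\item\label{T:approx} Suppose that $[W]_\alpha$, as in \ref{T:Sigma}, is covered by uniformly $\Sigma^0_{1+\alpha+1}(z)$ sets~$V_n$. Then there is a $z$-computable $\nu\colon W\to\w$ such that along the $\alpha$-true stages of each $x\in[W]_\alpha$, the value of $\nu$ is eventually a constant $n$ with $x\in V_n$.
\end{enumerate}

For a finite string $\s$, let $E(\s)$ be the set of $\gamma<\delta$ such that for some finite $\tau$, we have $\s\preceq_\gamma\tau$ but not $\s\preceq_{\gamma+1}\tau$. \emph{This set is finite.} Otherwise it would be cofinal in some limit $\lambda\le\delta$, whereas by \ref{T:limit} it is disjoint from $[\lambda_k,\lambda)$ for some~$k$.

\subsection{Arrays}

A \emph{bad array} into $Q$ is a function $\phi\colon\Ram\to Q$ such that $\phi(X)\nle\phi(X^-)$ for all~$X$. The quasi-order $Q$ is a \emph{bqo} if it admits no continuous bad array, and a \emph{Borel-bqo} if it admits no Borel bad array. Thus statement (3) of Theorem~\ref{thm:three} says that $3$ is a Borel-bqo.

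$\ATR$ proves that every finite $Q$ is a bqo. To see this, apply the clopen Ramsey theorem to the condition that $\phi(X)$ is smaller than $\phi(X^-)$ as a number. Along the shifts of a homogeneous set, the values of $\phi$ are monotone, and so eventually constant.

Simpson \cite{Sim85} showed that every bqo is a Borel-bqo. We need a local form of this, which comes from the usual proof of the Galvin--Prikry theorem (compare \cite{Tan89}). We delay its proof to Section~\ref{sub:ramsey}.

\begin{lemma}\label{lem:ramsey}
From a code $c$ for a Borel function $\phi\colon\Ram\to\w$ we can compute a well-ordering~$\alpha$ with the following property. If the hyperjump of $c$ can be iterated along~$\alpha$, then $\phi$ is continuous on $[A]^\w$ for some infinite~$A$. Hence $\PTR$ proves that every bqo is a Borel-bqo.
\end{lemma}

The next lemma is the argument of \cite{vEMS}, with the determinacy removed.

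\begin{lemma}\label{lem:chain}
Let $g_n\colon\Baire\to Q$ and $c\colon\Ram\to\w$ be Borel. Let $(\theta_{mn})$ be a family of contractions such that whenever $(m,n)=(c(X),c(X^-))$ for some~$X$, we have $g_m(\theta_{mn}(y))\nle g_n(y)$ for all~$y$. Then $Q$ is not a Borel-bqo.
\end{lemma}

\begin{proof}
Given $X$, let $n_i$ be the value of $c$ at the $i$th shift of~$X$. There is a unique sequence of reals satisfying $x_i=\theta_{n_in_{i+1}}(x_{i+1})$ for all~$i$, and it is Borel in~$X$. Let $\phi(X)=g_{n_0}(x_0)$. By uniqueness $\phi(X^-)=g_{n_1}(x_1)$, so $\phi$ is a bad array.
\end{proof}

\section{Described classes}\label{sec:classes}

\subsection{Descriptions and names}

Our descriptions are those of \cite{DGHT} with one mind change at each node; they are also close to the flowcharts of \cite{KS}. For now we leave the leaves unlabelled.

\begin{definition}
A \emph{description} $\Gamma$ is a well-founded subtree of $\w^{<\w}$ in which each non-leaf $s$ has the \emph{default child} $s0=s\conc0$ and a \emph{level} $\xi_s<\delta$. Leaves have level~$\delta$, and we require that $\xi_s\le\xi_t$ when $s\preceq t$. The level of $\Gamma$ is the level of its root. We write $L_\Gamma$ for the set of leaves, $\Gamma_t$ for the part of $\Gamma$ above~$t$, and $t^*$ for the leaf reached from $t$ by always taking the default child.

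A \emph{$\Gamma$-name} assigns to the non-default children $u$ of each non-leaf $s$ pairwise disjoint $\bS{\xi_s}$ sets~$U_u$. It names a function $F\colon\Baire\to L_\Gamma$ as follows. Given $x$, start at the root. From a non-leaf $s$, move to the non-default child $u$ with $x\in U_u$ if there is one, and to $s0$ otherwise. Then $F(x)$ is the leaf that we reach. We write $F_t(x)$ for the leaf reached if we start at~$t$ instead.
\end{definition}

A labelling $\mu\colon L_\Gamma\to Q$ gives a \emph{described class}, consisting of the functions $\mu\circ F$, where $F$ has a $\Gamma$-name.

\begin{lemma}\label{lem:universal}
For every description $\Gamma$ there is a function $F_\Gamma$ with a $\Gamma$-name, such that every function with a $\Gamma$-name is $F_\Gamma\circ\theta$ for some contraction~$\theta$. This is effective in $\Gamma$ and in the name.
\end{lemma}

\begin{proof}
Let $\seq{a,x}=a_0x_0a_1x_1\dots$. Using universal sets, choose for each non-default child $u$ of each $s$ a $\bS{\xi_s}$ set $W_u$, so that every family $(U_u)$ of sets of these complexities is given by $U_u=\{x:\seq{a,x}\in W_u\}$ for some~$a$. Apply reduction to the sets at the children of each node; this gives a name for~$F_\Gamma$. Reduction does not alter sections which were already disjoint. So if $(U_u)$ is a name, we can take $\theta(x)=\seq{a,x}$.
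\end{proof}

We call $\mu\circ F_\Gamma$ the \emph{universal function} of the described class.

\subsection{Layered sets}

We will need to form products of descriptions, and to delete leaves. Both operations are awkward on trees, but trivial in the following setting.

\begin{definition}
A \emph{layered set} is a countable set $S$ with quasi-orders $\le_\xi$ for $\xi\le\delta$, such that $\le_\delta$ is equality, and such that if $a\le_\xi b$ and $\zeta<\xi$, then $a\equiv_\zeta b$ (that is, $a\le_\zeta b\le_\zeta a$). A map between layered sets is \emph{monotone} if it preserves each~$\le_\xi$. A function $F\colon\Baire\to S$ is \emph{measurable} if each set
\[
F^{a,\xi}=\{x:a\le_\xi F(x)\}
\]
is $\bS\xi$. A sequence of codes for these sets is part of the data.
\end{definition}

Subsets and coordinatewise products of layered sets are layered. If $F$ and $G$ are measurable, then so is the pair $(F,G)$. If $F$ is measurable and $\pi$ is monotone, then $\pi\circ F$ is measurable, because $(\pi\circ F)^{a,\xi}$ is the union of the sets $F^{b,\xi}$ with $a\le_\xi\pi(b)$.

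We make $L_\Gamma$ a layered set. For distinct leaves $l$ and $l'$ with longest common initial segment~$s$, let
\[
l\le_\xi l'\quad\Longleftrightarrow\quad \xi<\xi_s,\ \text{ or }\ \xi=\xi_s\text{ and }l\succeq s0 .
\]
To check transitivity, suppose that $l\le_\xi l'\le_\xi l''$ are distinct, and that the two pairs split at $s$ and~$s'$. If $s\ne s'$, then $l$ and $l''$ split at the shorter of these nodes, through the same two children as the pair that splits there. If $s=s'$, then $\xi_s>\xi$, since $l$ and $l'$ cannot both extend~$s0$. In either case $l\le_\xi l''$.

\begin{lemma}\label{lem:names}
A function $F\colon\Baire\to L_\Gamma$ has a $\Gamma$-name if and only if it is measurable. Both directions are effective.
\end{lemma}

\begin{proof}
Suppose that $F$ has a name, and fix $l$ and~$\xi$. For $s\preceq l$ let $Y_s=\{x:l\le_\xi F_s(x)\}$. We show that $Y_s$ is $\bS\xi$, working down from~$l$. If $s=l$ or $\xi_s>\xi$, then $Y_s=\Baire$. Otherwise, let $t\preceq l$ be the child of~$s$. If $\xi_s=\xi$ and $t=s0$, then $Y_s$ is the union of $Y_t$ and the sets $U_u$ at the other children. In the remaining cases, $Y_s$ is the set of $x\in Y_t$ which move from $s$ to~$t$. Moving to $t$ is a $\bS\xi$ condition, since either $\xi_s<\xi$, or $\xi_s=\xi$ and $t\neq s0$.

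Conversely, let $F$ be measurable. For a non-default child $u$ of $s$, let $W_u=\bigcup_{l\succeq u}F^{l,\xi_s}$. If $F(x)\succeq s$, then $x\in W_u$ if and only if $F(x)\succeq u$. So reducing the sets $W_u$ at each node gives a name for~$F$.
\end{proof}

\section{The factorisation theorem}\label{sec:factor}

We show that every measurable function factors, locally, through a description. Fix a layered set $S$ and a measurable $F\colon\Baire\to S$.

\begin{definition}
For $\alpha\le\delta$, an \emph{$\alpha$-chart} is a tuple $(V,\Theta,H,\pi)$, where $V$ is a $\bS\alpha$ set, $\Theta$ is a description of level at least~$\alpha$, $H\colon\Baire\to L_\Theta$ is measurable, $\pi\colon L_\Theta\to S$ is monotone, and $F=\pi\circ H$ on~$V$. We call $V$ the \emph{domain} of the chart; it may be empty.
\end{definition}

\begin{theorem}\label{thm:factor}
There is a sequence of $0$-charts whose domains cover~$\Baire$. It is computable from any oracle which computes $\delta$, $S$ and the codes for~$F$.
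\end{theorem}

The sets $F^{-1}\{a\}=F^{a,\delta}$ are the domains of $\delta$-charts, each with a one-point description. So it suffices to prove the following.

\begin{proposition}\label{prop:lower}
Let $\alpha\le\beta\le\delta$. Given a $\bS\alpha$ set $V$ and a sequence of $\beta$-charts covering~$V$, we can compute a sequence of $\alpha$-charts covering~$V$.
\end{proposition}

\begin{proof}
We use true stages relative to an oracle $z$ computing all the data. Every object we construct will be $z$-computable. The construction is by effective transfinite recursion on~$\beta$, and its correctness at $\beta$ is arithmetic in the hyperjump of~$z$. We may assume that $\alpha<\beta$. Let the given charts be $(V_n,\Theta_n,H_n,\pi_n)$.

\medskip
\emph{The successor case.} Let $\beta=\gamma+1$. By recursion, it is enough to cover $V$ by $\gamma$-charts. Since $\Theta_n$ has level greater than~$\gamma$, all values of $\pi_n$ are $\equiv_\gamma$-equivalent. Let $a_n$ be one of them. Thus $F(x)\equiv_\gamma a_n$ for $x\in V_n$. At level~$\gamma$, let $W$ represent $V$, and let $R_n$ represent $F^{a_n,\gamma}$. Let $\nu\colon W\to\w$ be given by \ref{T:approx}.

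We follow the guesses $\nu(\s)$, but only accept those which respect~$\le_\gamma$. By recursion, say that $\s\in W$ \emph{acts} if $\s\in R_{\nu(\s)}$, and either no $\rho\prec_\gamma\s$ acts, or the longest such $\rho$ satisfies
\[
\nu(\rho)\ne\nu(\s)\quad\text{and}\quad a_{\nu(\rho)}\le_\gamma a_{\nu(\s)}.
\]

Let $x\in V$, and let $n$ be the limit of $\nu$ along the $\gamma$-true stages of~$x$. At most one of these stages acts after $\nu$ has stabilised, so only finitely many act. We claim that some stage acts, and that the last one has $\nu$-value~$n$. Indeed, $a_n\equiv_\gamma F(x)$, so all sufficiently long $\gamma$-true stages are in $W\cap R_n$. Also, any $\rho\prec_\gamma x$ that acts satisfies $a_{\nu(\rho)}\le_\gamma F(x)\le_\gamma a_n$. So if the claim failed, a further stage would act.

By \ref{T:path}, it follows that the acting strings form a well-founded forest under~$\preceq_\gamma$. For each acting $\s$, define a description $\Lambda_\s$ by recursion on this forest. Its root has level~$\gamma$. Above the default child we put $\Theta_{\nu(\s)}$. Above the other children we put the descriptions $\Lambda_\tau$, for the immediate successors $\tau$ of $\s$ in the forest. We obtain a name $H_\s$ by assigning $[\tau]_\gamma$ to the root of each such $\Lambda_\tau$, and using $H_n$ in each copy of~$\Theta_n$. Let $\pi_\s$ agree with $\pi_n$ on each copy of~$\Theta_n$. By the claim, $F=\pi_\s\circ H_\s$ on $[\s]_\gamma$, and these sets cover~$V$.

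It remains to check that $\pi_\s$ is monotone. Let $l\le_\xi l'$ be distinct leaves. If they split inside a copy of some $\Theta_n$, we use the monotonicity of~$\pi_n$. Otherwise they split at the root of some~$\Lambda_\rho$, so $\xi\le\gamma$. Let $a=a_{\nu(\rho)}$. By the rule for acting, all values of $\pi_\s$ on $\Lambda_\rho$ are $\ge_\gamma a$. If $\xi<\gamma$, they are therefore all $\equiv_\xi$-equivalent. If $\xi=\gamma$, then $l$ lies above the default child, so $\pi_\s(l)\equiv_\gamma a\le_\gamma\pi_\s(l')$.

\medskip
\emph{The limit case.} Let $\beta=\lambda$ be a limit. Take $(\lambda_k)$ from \ref{T:limit}, and fix $k_0$ with $\lambda_{k_0}\ge\alpha$. At level~$\lambda$, let $W_n$ represent $V_n$, and let $W_\infty$ represent $\Baire\setminus V$. Call $\s$ \emph{settled} if $\s\in W_\infty$, or $\s\in W_n$ for some $n\le|\s|$. Every real has a settled $\lambda$-true stage, so the unsettled strings form a well-founded subtree of~$\preceq_\lambda$.

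If $\s$ has height $k\ge k_0$ in $\preceq_\lambda$, then $V_\s=V\cap[\s]_\lambda$ is $\bS{\lambda_k}$, by \ref{T:limit}. We cover $V_\s$ by $\lambda_k$-charts, by recursion on the tree of unsettled strings. If $\s$ is settled, then $V_\s$ is empty or contained in a known~$V_n$. In the latter case, we replace the domain of the $n$th chart by~$V_\s$. If $\s$ is unsettled, then $V_\s$ is the union of the sets $V_\tau$ for the immediate $\preceq_\lambda$-successors $\tau$ of~$\s$, so it is covered by $\lambda_{k+1}$-charts. We then apply the proposition to the pair $\lambda_k<\lambda_{k+1}$.

The strings of height $k_0$ now give a cover of $V$ by $\lambda_{k_0}$-charts. We finish by applying the proposition to the pair $\alpha\le\lambda_{k_0}$.
\end{proof}

\section{The separation theorem}\label{sec:sep}

\begin{theorem}\label{thm:sep}
Let $\Gamma$ be a $\Delta^1_1$ description, and let $B_l$, for $l\in L_\Gamma$, be uniformly $\Sigma^1_1$ subsets of~$\Baire$. At least one of the following holds.
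\begin{enumerate}[label=\textup{(\alph*)}]
\item For every measurable $F\colon\Baire\to L_\Gamma$, there is a contraction $h$ such that $h(x)\in B_{F(x)}$ for all~$x$.
\item There is a function $G$ with a $\Delta^1_1$ $\Gamma$-name such that $y\notin B_{G(y)}$ for all~$y$.
\end{enumerate}
If \textup{(b)} fails, then $h$ can be found arithmetically in $\cO$ and a name for~$F$, uniformly in all the data.
\end{theorem}

We will define a $\Sigma^1_1$ ``kernel'' $K$. If it is empty then (b) holds, and otherwise (a) holds.

\subsection{Closures and the kernel}

Let $\cV_\xi$ be the collection of $\bS\xi$ sets that have a $\Delta^1_1$ code. For a $\Sigma^1_1$ set $A$, let
\[
\cl_\xi(A)=\Baire\setminus\bigcup\{V\in\cV_\xi:V\cap A=\emptyset\}.
\]
This set is $\Sigma^1_1$, uniformly in $\xi$ and an index for~$A$. It contains~$A$. If $A\subseteq\cl_\xi(A')$, then $\cl_\xi(A)\subseteq\cl_\xi(A')$. The relation $A\subseteq\cl_\xi(A')$ is arithmetic in~$\cO$.

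A set is \emph{$\xi$-basic} if it is given as a finite intersection of cylinders and of sets $\cl_\zeta(A)$, where $\zeta<\xi$ and $A$ is $\Sigma^1_1$. The next lemma is the key property of Louveau's topologies \cite{Louveau}.

\begin{lemma}\label{lem:basic}
Let $C$ be $\xi$-basic and let $A$ be $\Sigma^1_1$. If $C$ meets $\cl_\xi(A)$, then $C$ meets~$A$.
\end{lemma}

\begin{proof}
Suppose that $C\cap A=\emptyset$. It suffices to find a set in $\cV_\xi$ which contains $C$ and misses~$A$. If $C$ is an intersection of cylinders, then $C$ itself will do. Otherwise, let $\zeta<\xi$ be the greatest level used in~$C$. The complement of $C$, and so also $A$, is covered by sets in $\cV_\zeta$ that miss~$C$. By selection, a single $V\in\cV_\zeta$ contains $A$ and misses~$C$. Take $\Baire\setminus V$.
\end{proof}

By the recursion theorem for $\Sigma^1_1$ relations, there are uniformly $\Sigma^1_1$ sets $K_l$, for $l\in L_\Gamma$, such that $K_l=B_l\cap D_l$, where for any node~$t$,
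\[
D_t=\bigcap\bigl\{\cl_{\xi_s}(K_{u^*}) : s0\preceq t,\ u\text{ is a non-default child of }s\bigr\}.
\]
The sets $D_t$ shrink as we go up the tree, and $D_{\seq{}}=\Baire$. If $u$ is a non-default child of~$s$, then
\begin{equation}\label{eq:D}
D_u=D_s\qquad\text{and}\qquad D_{s0}\subseteq\cl_{\xi_s}(K_{u^*}).
\end{equation}
The kernel is $K=K_{\seq{}^*}$.

\subsection{If the kernel is empty}

Say that a function $G$ with a $\Gamma_t$-name \emph{works on} $A$ if $y\notin B_{G(y)}$ for all $y\in A$. Here we regard the values of $G$ as leaves of $\Gamma$ above~$t$. If $K=\emptyset$, then the next lemma, applied to the root and $A=\Baire$, gives~(b).

\begin{lemma}
Let $A\subseteq D_t$ be $\Sigma^1_1$ and disjoint from $K_{t^*}$. Then some function with a $\Delta^1_1$ $\Gamma_t$-name works on~$A$.
\end{lemma}

\begin{proof}
The statement for a given $t$ is arithmetic in~$\cO$, so we can use induction on~$\Gamma$. If $t$ is a leaf, then $A$ misses~$B_t$, and we are done.

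Suppose that $t$ is not a leaf. Since $(t0)^*=t^*$, some $G_0$ with a $\Delta^1_1$ $\Gamma_{t0}$-name works on $A\cap D_{t0}$. Let $A'=\{y\in A:y\in B_{G_0(y)}\}$, which is $\Sigma^1_1$. Each $y\in A'$ lies in $D_t\setminus D_{t0}$. So it lies in some $V\in\cV_{\xi_t}$ that misses $K_{u^*}$, for some non-default child $u$ of~$t$. By \eqref{eq:D} and induction, a function with a $\Delta^1_1$ $\Gamma_u$-name works on $A\cap V$.

The last property is $\Pi^1_1$ in $V$, $u$ and the name. By selection, there is a $\Delta^1_1$ family of triples $(V_i,u_i,G_i)$ such that $G_i$ works on $A\cap V_i$ and the $V_i$ cover~$A'$. By reduction, we may assume that the $V_i$ are pairwise disjoint. Let $G=G_i$ on~$V_i$, and let $G=G_0$ elsewhere (we index the triples by $i\ge1$). Then $G$ works on~$A$.

To name $G$, use the name of $G_0$ above~$t0$. For a non-default child $u$ of~$t$, let $U_u=\bigcup_{u_i=u}V_i$. For non-default nodes $v$ strictly above $u$, let $U_v=\bigcup_{u_i=u}(V_i\cap U^i_v)$, where $(U^i_v)$ names~$G_i$. These sets have the right complexity because levels do not decrease along branches.
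\end{proof}

\subsection{If the kernel is not empty}

Fix a name $(U_u)$ for~$F$. We use true stages relative to an oracle $z$ which computes $r$, $\Gamma$ and this name. For a non-default child $u$ of $s$, let $W_u$ represent $U_u$ at level~$\xi_s$.

We build $h(x)$ as the limit of a sequence of nonempty $\Sigma^1_1$ sets. This is easy if we are told the true stages of $x$ at a high enough level, and we will show how to get by with less. It is convenient to phrase this as a game.

\begin{definition}
Let $t\in\Gamma$ and $\xi\le\delta$. In the \emph{$(t,\xi)$-game}, we set $A_{-1}=K_{t^*}$. In round $j=0,1,\dots$:
\begin{itemize}
\item The \emph{opponent} plays a finite string $\s_j$ and a $\xi$-basic set $C_j$ that meets $A_{j-1}$. If $j>0$, then $\s_j$ must be an immediate $\preceq_\xi$-successor of $\s_{j-1}$.
\item The \emph{builder} responds with a nonempty $\Sigma^1_1$ set $A_j\subseteq C_j\cap D_t$.
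\end{itemize}
In an infinite play, the strings $\s_j$ form a tail of the $\xi$-true stages of $x=\bigcup_j\s_j$. The play \emph{converges to} $y$ if each cylinder around $y$ contains $A_j$ for almost all~$j$. A \emph{$(t,\xi)$-strategy} is a strategy for the builder which always has a legal response, and ensures that if the play converges to~$y$, then $y\in B_{F_t(x)}$.
\end{definition}

Sets are played by their indices. The strategies below will be uniformly computable from $(\cO\oplus z)''$.

\begin{lemma}\label{lem:leaf}
For every leaf $l$ there is an $(l,\delta)$-strategy.
\end{lemma}

\begin{proof}
Let $B_l$ be the projection of the tree~$T$. For a string $v$, let $B^v$ be the set of $y$ such that $(y,w)\in[T]$ for some $w\succ v$. Start with $v_{-1}=\seq{}$, and note that $A_{-1}\subseteq B^{v_{-1}}\cap D_l$. In round $j$, choose a one-entry extension $v_j$ of $v_{j-1}$ such that $A_j=A_{j-1}\cap C_j\cap B^{v_j}$ is nonempty. If the play converges to~$y$, then every cylinder around $y$ meets every $B^{v_j}$. So $(y,\bigcup_jv_j)\in[T]$.
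\end{proof}

\begin{lemma}\label{lem:node}
Let $s$ be a non-leaf. From $(t,\xi_s)$-strategies for all children $t$ of~$s$, we obtain an $(s,\xi_s)$-strategy.
\end{lemma}

\begin{proof}
Follow the strategy for $s0$ until a round $j$ in which $\s_j\in W_u$ for some non-default child~$u$. At that point $A_{j-1}\subseteq D_{s0}\subseteq\cl_{\xi_s}(K_{u^*})$, so $C_j$ meets $K_{u^*}$ by Lemma~\ref{lem:basic}. Thus $(\s_j,C_j)$ is a legal opening move in the $(u,\xi_s)$-game, and from then on we follow the strategy for~$u$. We switch to $u$ if and only if $x\in U_u$. So we eventually follow the strategy for the child $t$ with $F_s(x)=F_t(x)$.
\end{proof}

The next lemma is the priority argument.

\begin{lemma}\label{lem:descend}
Let $\alpha<\beta\le\delta$. From a $(t,\beta)$-strategy we obtain a $(t,\alpha)$-strategy.
\end{lemma}

\begin{proof}
Suppose that the opponent plays $(\s_j,C_j)$ in the $(t,\alpha)$-game. For $\gamma\in[\alpha,\beta]$, write $i\le^\gamma j$ if $i=-1$ or $\s_i\preceq_\gamma\s_j$. These are again nested tree orderings, which are continuous at limits and satisfy \ref{T:club}. Let $p_\gamma(j)$ be the greatest $i<j$ with $i\le^\gamma j$. In round~$j$, define the $\gamma$-basic sets
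\[
C_j^\gamma=C_j\cap\bigcap\bigl\{\cl_\eta(A_{p_{\eta+1}(j)}):\eta\in E(\s_j),\ \alpha\le\eta<\gamma\bigr\}.
\]
Our response will satisfy $A_j\subseteq C^\beta_j$. Assume that this held in all earlier rounds.

\begin{claim}
For all $\gamma\in[\alpha,\beta]$, the set $C^\gamma_j$ meets $A_{p_\gamma(j)}$.
\end{claim}

We prove the claim by induction on~$\gamma$. For $\gamma=\alpha$, it says that $C_j$ meets $A_{j-1}$. If $\gamma$ is a limit, then $p_\gamma(j)=p_\eta(j)$ and $C_j^\gamma=C_j^\eta$ for all sufficiently large $\eta<\gamma$, because $E(\s_j)$ is finite.

To pass from $\gamma$ to $\gamma+1$, let $i=p_\gamma(j)$ and $i'=p_{\gamma+1}(j)$. Then $i'\le^\gamma i\le^\gamma j$, so $i'\le^{\gamma+1}i$ by \ref{T:club}. Hence there is a chain $i=k_0>k_1>\dots>k_m=i'$, where $m\ge0$, with $k_{e+1}=p_{\gamma+1}(k_e)$. For $e<m$ we have $k_e\le^\gamma j$, but not $k_e\le^{\gamma+1}j$, since $k_e>i'$. So $\gamma\in E(\s_{k_e})$, and therefore
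\[
A_{k_e}\subseteq C^\beta_{k_e}\subseteq\cl_\gamma(A_{k_{e+1}}).
\]
It follows that $A_i\subseteq\cl_\gamma(A_{i'})$. The $\gamma$-basic set $C_j^\gamma$ meets $A_i$, so by Lemma~\ref{lem:basic} it meets~$A_{i'}$. Finally, $C_j^{\gamma+1}\cap A_{i'}=C_j^\gamma\cap A_{i'}$. This proves the claim.

\smallskip
We attach to each round $j$ a finite play of the $(t,\beta)$-game whose last response is~$A_j$. To $-1$ we attach the empty play. In round~$j$, extend the play attached to $p_\beta(j)$ by the move $(\s_j,C_j^\beta)$, and let $A_j$ be the response of the given strategy. The set $C^\beta_j$ is legal by the claim. The string $\s_j$ is also legal: if $p_\beta(j)\ge0$, then any string $\preceq_\beta$-between $\s_{p_\beta(j)}$ and $\s_j$ is $\preceq_\alpha$-between them, and so was played by the opponent.

Suppose that the play of the $(t,\alpha)$-game converges to~$y$. Let $J=\{j:\s_j\prec_\beta x\}$. This set is infinite, and for $j\in J$, the number $p_\beta(j)$ is the preceding element of $J\cup\{-1\}$. So the plays attached to the elements of $J$ form one infinite play of the $(t,\beta)$-game. It produces the same $x$, and converges to~$y$. Hence $y\in B_{F_t(x)}$.
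\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
It remains to prove (a) when $K\ne\emptyset$. By effective transfinite recursion on~$\Gamma$, the last three lemmas give a $(t,\xi_t)$-strategy for every~$t$, and then a $(\seq{},0)$-strategy.\footnote{This can be verified in $\PCA$. That a strategy always has a legal response is arithmetic in $\cO\oplus z$. Given a play for $x$ that converges to~$y$, the proofs above produce such a play for the next node on the way to $F(x)$. So $\Sigma^1_1$ induction along this finite path gives such a play at the leaf $F(x)$.} Given $x$, we define $y=h(x)$ by playing against this strategy. In round~$j$, choose the least value $y(j)$ such that the cylinder $C_j=[y\rest(j+1)]$ meets $A_{j-1}$, and play $(x\rest j,C_j)$. This is possible since $A_{j-1}$ is a nonempty subset of $[y\rest j]$. Then $h$ is a contraction, and the play converges to~$y$, so $y\in B_{F(x)}$.
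\end{proof}

\section{Borel Wadge determinacy}\label{sec:det}

\begin{theorem}[$\PCA$]\label{thm:det}
Let $Q$ be a Borel-bqo, and let $f\colon\Baire\to Q$ be Borel. Let $(B_q)_{q\in Q}$ be a sequence of analytic sets such that $B_q\subseteq B_p$ whenever $p\le q$. Then the game in which I plays $x$, II plays $y$, and II wins if and only if $y\in B_{f(x)}$, is determined.
\end{theorem}

Let $r$ compute all the data. Choose $r$-computable ordinals $\xi<\delta$ such that the fibres of $f$ are uniformly $\Sigma^0_{1+\xi}(r)$.

\subsection{Exact presentations}

A \emph{presentation at} a string $\s$ is a $\Delta^1_1$ triple $(\Gamma,\mu,F)$, consisting of a description, a labelling $\mu\colon L_\Gamma\to Q$ and a measurable $F\colon\Baire\to L_\Gamma$, such that $f(\s\conc x)=\mu(F(x))$ for all~$x$. There is a presentation at the empty string: take a root of level $\xi$, with one leaf for each element of~$Q$.

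A presentation is \emph{exact} if no $G$ with a $\Delta^1_1$ $\Gamma$-name satisfies $\mu(G(y))\nle f(\s\conc y)$ for all~$y$. Applying Theorem~\ref{thm:sep} to the sets $\{y:\mu(l)\le f(\s\conc y)\}$, we see that an exact presentation has the following property.
\begin{itemize}
\item[$(\dagger)$] For every measurable $G\colon\Baire\to L_\Gamma$, there is a contraction $h$ such that $\mu(G(y))\le f(\s\conc h(y))$ for all~$y$.
\end{itemize}
Call $\s$ \emph{exact} if there is an exact presentation at~$\s$. All these notions are arithmetic in~$\cO$.

\begin{proposition}\label{prop:exact}
Every real has an exact initial segment.
\end{proposition}

\begin{proof}
Suppose that $x$ has none. Let $(\Gamma,\mu,F)$ be a presentation at some $\s\prec x$, and let $G$ witness that it is not exact. Then $(F,G)$ is a measurable function into the layered set
\[
S=\{(l,l')\in L_\Gamma\times L_\Gamma:\mu(l')\nle\mu(l)\}.
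\]
By Theorem~\ref{thm:factor}, there is a $\Delta^1_1$ $0$-chart $(V,\Theta,H,(\pi,\pi'))$ for $(F,G)$, and a string $\rho$ with $\s\conc\rho\prec x$ and $[\rho]\subseteq V$. So $\Theta$, the labelling $\mu\circ\pi$, and the function $y\mapsto H(\rho\conc y)$ form a presentation at $\s\conc\rho$.

We iterate this step, using $\cO$ to choose indices. We obtain descriptions $\Gamma_n$, labellings $\mu_n$, and monotone maps $\pi_n,\pi_n'\colon L_{\Gamma_{n+1}}\to L_{\Gamma_n}$, such that
\[
\mu_{n+1}=\mu_n\circ\pi_n\qquad\text{and}\qquad\mu_n(\pi_n'(l))\nle\mu_{n+1}(l)\ \text{ for all }l\in L_{\Gamma_{n+1}}.
\]
For $m<n$, let $\pi_{mn}=\pi'_m\circ\pi_{m+1}\circ\dots\circ\pi_{n-1}$. This is a monotone map from $L_{\Gamma_n}$ to $L_{\Gamma_m}$, and $\mu_m(\pi_{mn}(l))\nle\mu_n(l)$ for all~$l$. By Lemmas \ref{lem:names} and~\ref{lem:universal}, there are contractions $\theta_{mn}$ with $\pi_{mn}\circ F_{\Gamma_n}=F_{\Gamma_m}\circ\theta_{mn}$. So the functions $g_n=\mu_n\circ F_{\Gamma_n}$ satisfy $g_m(\theta_{mn}(y))\nle g_n(y)$ for all $m<n$ and all~$y$. Lemma~\ref{lem:chain}, with $c(X)=\min X$, contradicts the assumption on~$Q$.
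\end{proof}

\subsection{Determinacy and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Consider a position at which I has played an exact string $\s$, and II has played a string $\tau$ of the same length. Let $(\Gamma,\mu,F)$ be the exact presentation at $\s$ with least index. Apply Theorem~\ref{thm:sep} to the sets $\{y:\tau\conc y\in B_{\mu(l)}\}$.

If (b) fails, then there is a contraction $h$ such that for all~$x$, we have $\tau\conc h(x)\in B_{\mu(F(x))}=B_{f(\s\conc x)}$. So II wins from this position.

If (b) holds, let $G$ be the witness with least index, and take $h$ from $(\dagger)$. For every~$y$, we have $\tau\conc y\notin B_{\mu(G(y))}$ and $\mu(G(y))\le f(\s\conc h(y))$. Hence $\tau\conc y\notin B_{f(\s\conc h(y))}$. So I wins from this position.

The winner and the winning strategy are arithmetic in~$\cO$, uniformly in $(\s,\tau)$. Now consider the auxiliary game that ends at the first such position, and is awarded to the player who wins from there. By Proposition~\ref{prop:exact} this game is clopen, so it is determined. Its winner wins the original game.
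\end{proof}

The proof is uniform. Since $\ATR$ solves a sequence of clopen games all at once, we obtain, from a sequence of games as in Theorem~\ref{thm:det}, a sequence of winning strategies.

\begin{corollary}[$\PCA$]\label{cor:structure}
Let $Q$ be a Borel-bqo.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\WD(Q)$ holds, and so does its variant in which II may pass, provided she makes infinitely many moves.
\item There is no sequence of Borel functions $g_n\colon\Baire\to Q$ and Borel $c\colon\Ram\to\w$ such that for all~$X$, $g_{c(X)}$ is not Wadge reducible to $g_{c(X^-)}$.
\item Every Borel $f\colon\Baire\to Q$ is Wadge equivalent to a function of the form $n\conc x\mapsto\mu_n(F_{\Gamma_n}(x))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $B_q=\{y:q\le g(y)\}$. For the variant, let $B_q$ be the set of legal plays which lie in this set once the passes are deleted.

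For (b), take winning strategies in all the games $G_L(g_m,g_n)$. If $(m,n)=(c(X),c(X^-))$, then the winner is~I. This contradicts Lemma~\ref{lem:chain}.

For (c), the minimal exact strings determine a clopen partition of~$\Baire$. If $(\Gamma,\mu,F)$ is an exact presentation at~$\s$, then $x\mapsto f(\s\conc x)$ is Wadge equivalent to $\mu\circ F_\Gamma$, by Lemma~\ref{lem:universal} and $(\dagger)$. Take the join of these functions.
\end{proof}

Theorem~\ref{thm:main} follows from Corollary~\ref{cor:structure} and Lemma~\ref{lem:ramsey}.

\section{Lower bounds}\label{sec:lower}

\subsection{Simulating an arbitrary game}

In a Wadge game, the value obtained by each player depends only on that player's moves. We can nonetheless simulate any game, by asking II to keep a record of I's moves, and allowing I to challenge this record. To settle challenges we need an infinite antichain of ``tokens'', and a bad array provides one.

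\begin{proposition}[$\ATR$]\label{prop:simulate}
Suppose that $Q$ has three elements, no two of which have a common upper bound, and that $Q$ is not a Borel-bqo. Then $\WD(Q)$ implies Borel determinacy.
\end{proposition}

\begin{proof}
Call the three elements $0$, $1$ and~$2$, and let $\phi$ be a Borel bad array into~$Q$. For $q\in Q$, let $\bar q=0$ if $0\nle q$, and $\bar q=1$ otherwise. So $\bar q\nle q$.

We define Borel functions $\psi_n\colon\Baire\to Q$ by recursion on~$n$. An argument of $\psi_n$ is read as a sequence of instructions acting on a finite set $s$, which is initially~$\{n\}$:
\begin{itemize}
\item \emph{add $m$}, available if $m>\max s$, puts $m$ into~$s$;
\item \emph{flip $m$}, available if $m<n$ and $|s|=1$, fixes the value to be $\overline{\psi_m(y)}$, where $y$ is the rest of the sequence;
\item \emph{quit}, available if $|s|=2$, fixes the value to be~$2$;
\item \emph{pass} does nothing, and neither does an unavailable instruction.
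\end{itemize}
If the value is never fixed, then it is $\phi(X)$ when $s$ grows to an infinite set~$X$, and the parity of $|s|$ when $s$ stabilises.

Consider a Borel game in which I plays $u_0,u_1,\dots$, II plays $w_0,w_1,\dots$, and the payoff for II is~$P$. We define functions $f$ and~$g$. In round $t$ of $G_L(f,g)$, player~I plays a number $u_t$, and II plays a pair $(v_t,w_t)$. In any round $t+1$, either player may instead \emph{stop}. The \emph{token} of a player who does so is the number $n=\seq{t,u_t}$ for~I, and $n=\seq{t,v_t}$ for~II. That player's value is $\psi_n$ of his or her remaining moves. If I never stops, his value is~$0$. If II never stops, her value is $0$ if $(v_0,w_0,v_1,w_1,\dots)\in P$, and $2$ otherwise.

\begin{claim}
After stopping with token~$n$, player~I has a strategy that defeats every play in which II does not obtain the token~$n$.
\end{claim}

He passes until II has stopped. If she never does, then his value is~$1$ and hers is $0$ or~$2$, so he wins. Suppose that she stops with token~$m$. If $m<n$, he plays \emph{flip $m$} and copies her remaining moves, winning since $\bar q\nle q$.

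If $m>n$, he plays \emph{add $m$}, and then goes through her instructions one at a time, adding whatever she adds and otherwise passing. So when her set is $s$, his is $\{n\}\cup s$. If she flips, then his set has size~$2$, and he quits; this wins, as her value is $0$ or~$1$. If she quits, then his set has size~$3$, and he passes forever, with value~$1$. If her set stabilises, the two parities differ. If it grows to~$X$, then $\phi(\{n\}\cup X)\nle\phi(X)$. This proves the claim.

\smallskip
Suppose that II has a winning strategy in $G_L(f,g)$. We show that as long as I has not stopped, this strategy does not stop, and plays $v_t=u_t$. Suppose that it first fails to do so in round~$t$. Then I can stop in round $t+1$, with token $\seq{t,u_t}$. Player~II cannot obtain this token, which contradicts the claim. So if I never stops, the strategy ensures that $(u_0,w_0,u_1,w_1,\dots)\in P$. It therefore wins the original game for~II.

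Suppose that I has a winning strategy in $G_L(f,g)$. Let II play $v_t=u_t$, with arbitrary $w_t$. Then I never stops; otherwise II could stop in the same round, with the same token, and win by copying. So I's value is $0$, and II's must be~$2$. The strategy therefore wins the original game for~I.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Borel determinacy implies $\WD(Q)$ for all~$Q$. For the converses, apply Proposition~\ref{prop:simulate}. The map $X\mapsto\min X$ is a bad array into the antichain~$\w$. In $Q\oplus2$, take the two new points and any point of~$Q$.
\end{proof}

Together with Theorem~\ref{thm:det}, this gives an exact statement. Over $\PCA$, if $Q$ has three elements as in Proposition~\ref{prop:simulate}, then $\WD(Q)$ holds if and only if $Q$ is a Borel-bqo or all Borel games are determined.

\subsection{Models from the shift graph}

Identify $X\in\Ram$ with its increasing enumeration. Say that $X$ \emph{dominates} $h\in\Baire$ if for some $k$, we have $h(n)\le X(n+k)$ for all~$n$. This holds for $X$ if and only if it holds for~$X^-$. The following is a parametrised form of an observation of Di Prisco and Todor\v{c}evi\'c \cite{DPT}.

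\begin{lemma}[$\ATR$]\label{lem:dominate}
Suppose that the shift graph has no Borel $3$-colouring. Let $X\mapsto(h^X_i)_{i<\w}$ be a Borel map such that $h_i^X=h_i^{X^-}\in\Baire$ for all $i$ and~$X$. Then some $X$ dominates every~$h_i^X$.
\end{lemma}

\begin{proof}
Suppose not. Let $h$ be the first $h^X_i$ that $X$ does not dominate, increased in a canonical way so as to be strictly increasing. We get the same $h$ for $X$ and~$X^-$. Infinitely many of the intervals $[h(j),h(j+1))$ contain at least two elements of~$X$, for otherwise $X$ would dominate~$h$.

Call $X$ \emph{marked} if one of these intervals contains $X(0)$ and $X(1)$, but not $X(2)$. Every $X$ has a marked shift, and $X$ and $X^-$ are never both marked. Give marked sets the colour~$2$. Colour any other set by the parity of the number of shifts needed to reach a marked set. This is a Borel $3$-colouring.
\end{proof}

\begin{proposition}[$\ATR$]\label{prop:models}
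In Theorem~\ref{thm:three}, \textup{(3)} implies~\textup{(4)}.
\end{proposition}

\begin{proof}
Let $(T^Y_e)$ be the standard list of trees on $\w$ that are primitive recursive in~$Y$. We take the hyperjump of $Y$ to be the set of $e$ such that $T^Y_e$ has a path. Let
\[
J_X(Y)=\{e:T^Y_e\text{ has a path dominated by }X\}.
\]
By K\H{o}nig's lemma, $J_X(Y)$ is arithmetic in $X$ and~$Y$. It is unchanged if we shift~$X$. It computes the Turing jump of~$Y$, as we see by considering trees of strings of zeros. It also computes a path through $T_e^Y$ for each $e\in J_X(Y)$. Indeed, if a node lies on a dominated path then so does one of its children, and $J_X(Y)$ can find such a child.

Given $Z$ and $\alpha$, define for each $X$, by recursion on $\beta<\alpha+\w$,
\[
Y_{<\beta}=Z\oplus\bigoplus_{\gamma<\beta}Y_\gamma,\qquad Y_\beta=J_X(Y_{<\beta}).
\]
This hierarchy is a $\boldsymbol\Delta^1_1$, and hence Borel, function of~$X$. By induction on~$\beta$, it is the same for $X$ and~$X^-$. Let $M_X$ consist of the sets computable from some $Y_{<\beta}$. List the functions in $M_X$ by the pairs $(\beta,e)$, using the zero function when the $e$th program with oracle $Y_{<\beta}$ is not total. By Lemma~\ref{lem:dominate}, some $X$ dominates every function in~$M_X$.

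For this $X$, a tree $T_e^{Y_{<\beta}}$ has a path in $M_X$ if and only if $e\in Y_\beta$. So $M_X$ is closed under joins and Turing jumps, and satisfies that $Y_\beta$ is the hyperjump of $Y_{<\beta}$ for each~$\beta$. Every set in $M_X$ is computable from some $Y_{<\beta}$, so $M_X$ satisfies $\PCA$. Finally, $M_X$ contains $(Y_\beta)_{\beta<\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(1)$\Rightarrow$(3). Work in $\ATR$. If (1) holds and (3) fails, then Proposition~\ref{prop:simulate} gives Borel determinacy. Already $\boldsymbol\Delta^0_2$ determinacy implies $\PTR$ (Tanaka \cite{Tan90}). Then $3$ is a Borel-bqo by Lemma~\ref{lem:ramsey}, a contradiction.

(3)$\Rightarrow$(4) is Proposition~\ref{prop:models}.

(4)$\Rightarrow$(2). We first show that every finite $Q$ is a Borel-bqo. Let $c$ code a Borel $\phi\colon\Ram\to Q$, and take $\alpha$ from Lemma~\ref{lem:ramsey}. Let $M$ be given by (4) for $c$ and~$\alpha$. Inside $M$, the function $\phi$ has a continuous restriction, and $Q$ is a bqo. So $M$ satisfies $\phi(X)\le\phi(X^-)$ for some $X\in M$. As $c$ is well-founded, the evaluations of $c$ in $M$ are correct. So $\phi$ is not bad.

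Now consider the payoff $\bigcup_{i<k}A_i\times C_i$, with each $A_i$ Borel and each $C_i$ analytic. Let $Q$ be the set of subsets of $k$, ordered as an antichain. Apply Theorem~\ref{thm:det} to $f(x)=\{i:x\in A_i\}$ and $B_q=\bigcup_{i\in q}C_i$.

(2)$\Rightarrow$(1) is immediate. Finally, (4) implies the consistency of $\PCA$, so by G\"odel's theorem, $\PCA$ does not prove $\WD(3)$.
\end{proof}

It follows that $\ATR+\WD(3)$ proves every $\Pi^1_2$ theorem of $\PCA$. One example is Fra\"iss\'e's conjecture (Montalb\'an \cite{Mon17}).

\subsection{The Ramsey lemma}\label{sub:ramsey}

We close with the proof that was delayed from Section~\ref{sec:prelim}.

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
Say that an infinite set $A$ \emph{reads} a Borel set $B\subseteq\Ram$ if for every finite $s$ there is some $k>\max s$ such that $\{s\cup X:X\in[A\setminus k]^\w\}$ is contained in $B$ or disjoint from~$B$. This is preserved when we complement $B$, and when we replace $A$ by an infinite set almost contained in it. Every $A$ reads each basic clopen set.

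Suppose that $A$ reads each of the sets $B_0,B_1,\dots$. One hyperjump finds the bounds $k_n(s)$, and tells which alternative holds. Thin out $A$ to a set $A'$ such that for consecutive elements $a<a'$, we have $a'\ge k_n(s)$ for all $n\le a$ and $s\subseteq[0,a]$. Then for all $s$ and $n$, the set
\begin{equation}\label{eq:open}
\{X\in[A']^\w:\min X>\max s,\ s\cup X\in B_n\}
\end{equation}
is open in $[A']^\w$: membership is decided by $X\cap[0,a]$, for any $a\in X$ with $a\ge n$. So for each $s$, the union of these sets over $n$ is open.

A further hyperjump gives a countable coded $\beta$-model containing $A'$ and codes for these open sets. This model satisfies $\ATR$, and hence the open Ramsey theorem (see \cite[\S V.9, \S VII.2]{Simpson}). Its homogeneous sets are truly homogeneous. We apply the theorem inside the model for each $s$ in turn, passing to a subset each time. A diagonal intersection of the resulting sets reads $\bigcup_nB_n$.

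Let $\kappa$ be the Kleene--Brouwer ordering of the code~$c$. By recursion along $\kappa$, we build an almost decreasing sequence of infinite sets, each of which reads the Borel set coded at the corresponding node. At each step we first take a diagonal intersection of the earlier sets. Each step uses a fixed finite number of hyperjumps, so $\alpha=\w\cdot(\kappa+1)$ hyperjumps suffice for the construction and for the induction that verifies it. At the end we have a set that reads every fibre of~$\phi$. Thinning once more, and using \eqref{eq:open} with $s=\emptyset$, we make all fibres relatively open.

In $\PTR$ the required hyperjumps always exist. So there, a Borel bad array restricts to a continuous one.
\end{proof}

\end{document}
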